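\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pmone}{\{-1,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\adeg}{\mathrm{adeg}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\SURJ}{\mathsf{SURJ}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\QMA}{\mathsf{QMA}^{\mathsf{dt}}}
\newcommand{\QMAdt}{\texorpdfstring{\textup{QMA}$^{\textup{dt}}$}{QMA-dt}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the QMA Lower Bounds for Batch Verification}
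\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bun, Juvekar, and King showed that the approximate degree of a Boolean function $f$ forces a tradeoff between witness length and query cost in any QMA protocol that verifies $m$ copies of $f$. We give a one-page proof of their theorem. We average the trace of a power of the verifier's acceptance operator over $m$ independent samples from a mixture of two distributions, and apply Chebyshev's growth inequality to the resulting polynomial in the mixing parameter. The proof constructs no dual polynomial and uses no direct product theorem, no lower bound for AND, and no in-place amplification. Their lower bounds for DNF formulas, the AND-OR tree, surjectivity, and $k$-element distinctness follow by choosing parameters.
\end{abstract}

\tableofcontents

\section{Introduction}

A prover who wishes to convince a verifier of $m$ statements can send one witness for each. The \emph{batch verification} problem asks when a shorter message will do, and how much extra work the verifier must accept in exchange. The question has been studied for interactive proofs~\cite{RRR18} and for cryptographic arguments~\cite{CJJ21}, among other settings.

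Bun, Juvekar, and King~\cite{BJK26} posed it in the quantum Merlin-Arthur query model, \QMAdt{}. Here the verifier receives an untrusted witness of $w$ qubits and makes $q$ quantum queries to the input. To batch verify a function $f : \pmone^n \to \pmone$ is to verify
\[
(\AND_m \circ f^m)(x_1,\dots,x_m) = f(x_1) \wedge \dots \wedge f(x_m).
\]
Their main theorem bounds the cost of this task in terms of $\adeg_\eps(f)$, the least degree of a real polynomial that is within $\eps$ of $f$ at every input.

\begin{theorem}[{\cite[Theorem 1.2]{BJK26}}, informal]\label{t:generic}
Consider a $q$-query \QMAdt{} protocol for $\AND_m \circ f^m$ with witness length $w$.
\begin{enumerate}
\item If $w = O(m)$, then $q = \Omega\big(\adeg_{1-1/m}(f)\sqrt{m/w}\big)$.
\item If $w \le m$, then $q = \Omega\big(\adeg_{1/3}(f)\big)$.
\end{enumerate}
\end{theorem}

They also show that the bound persists up to witness length about $m \log m$, and they draw two consequences. The first concerns polynomial-size, constant-width DNFs. These can be batch verified with $O(m\log n)$ witness bits and $O(\sqrt m)$ queries, by naming a satisfied term in each copy and running Grover search for a wrong claim. A constant-factor saving on this witness can be very expensive.

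\begin{theorem}[{\cite[Theorem 1.1]{BJK26}}, informal]\label{t:dnf}
For each $\delta>0$, some explicit DNF $f$ on $n$ variables, of polynomial size and constant width, has the following property. For $m = n^{O(1)}$ and a small enough constant $c>0$, verifying $\AND_m\circ f^m$ with $w \le cm\log n$ witness qubits takes $\widetilde\Omega(n^{1-\delta}\sqrt{m/w})$ queries.
\end{theorem}

The second concerns $\QMA(\cdot)$, the least possible value of $w+q$, for three well-studied functions.

\begin{theorem}[{\cite[Theorem 1.3]{BJK26}}]\label{t:specific}
The AND-OR tree, surjectivity, and $k$-element distinctness (for constant $k\ge2$) satisfy
\[
\QMA\big(\AND_{n^{1/3}}\circ\OR_{n^{2/3}}^{n^{1/3}}\big) = \Omega(n^{1/3}), \quad
\QMA(\SURJ_n) = \widetilde\Omega(n^{3/7}), \quad
\QMA(k\ED_n) = \widetilde\Omega\big(n^{\frac{3k-1}{7k-1}}\big).
\]
\end{theorem}

We give a new and much shorter proof of these results. All three are instances of one tradeoff, Theorem~\ref{t:main}, whose proof needs only linear programming duality for $f$ and the extremal property of Chebyshev polynomials. It gives Item~2 of Theorem~\ref{t:generic} for every $w=O(m)$, and Theorem~\ref{t:dnf} with $c=1/16$.

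Section~\ref{s:sbqp}, on which nothing else depends, uses the same method to recover the intermediate polynomial degree bounds of~\cite{BJK26}, for a wider class of polynomials. We do not revisit their lifting to communication complexity.

\subsection{Technical Overview}

The proof in~\cite{BJK26} begins with Marriott--Watrous amplification~\cite{MW05}, which converts a protocol into an ``SBQP approximation'' of $\AND_m\circ f^m$. It rules out such approximations by solving the dual of a linear program. The solution is taken from Sherstov's direct product theorem~\cite{She12}. It combines a dual polynomial for $f$, a dual polynomial for the vanishing-error degree of $\AND_m$~\cite{BCWZ99}, and a third polynomial that damps the errors of the first. Three of the four properties required of this object are quoted from~\cite{She12}. The fourth takes a separate analysis, and binomial estimates then handle each range of parameters.

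Our observation is that the errors of the dual polynomial for $f$ need no correction. If $\adeg_{1-\eta}(f)=d$, there are two distributions that agree on all polynomials of degree below $d$, and under which $f$ is true with probability below $\eta$ and above $1-\eta$, respectively. Mix them so that $f$ is true with probability exactly $s$, and draw all $m$ inputs independently from the mixture. Then $\AND_m\circ f^m$ is true with probability exactly $s^m$, while the expectation of any polynomial of degree $D$ is a polynomial in $s$ of degree at most $D/d$.

A protocol therefore yields a univariate polynomial of degree $O(qw/d)$ that follows $s^m$ on $[\eta,1-\eta]$, up to a factor $2^{O(w)}$ and a small additive term. This polynomial is small until $s = 2^{-\Theta(w/m)}$ and is $2^w$ times larger at $s=1-\eta$. For $w\le m$, such a rise needs degree $\Omega(\sqrt{mw})$, so $q=\Omega(d\sqrt{m/w})$. The errors cost only a factor $(1-\eta)^m$, which is absorbed by the factor $2^{O(w)}$ already spent on the witness.

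\paragraph{Earlier work.}
The ingredients are known; our contribution is their combination. Replacing the witness by the trace of a power of the acceptance operator is the argument of Kitaev and Watrous and of Vyalyi~\cite{Vya03}, and it was recently used for query lower bounds in~\cite{BGH26}. The reading of a dual polynomial as two indistinguishable distributions is due to Bogdanov, Ishai, Viola, and Williamson~\cite{BIVW16}. That averaging each block over such distributions divides the degree by $d$ is the principle behind dual block composition~\cite{SZ09,Lee09,She13}; see also~\cite{HV19}. Pednekar and Podder~\cite{PP26} average over a different parameterized family of distributions to prove that approximate degree composes.

Chebyshev's inequality was applied to small-error quantum search in~\cite{BCWZ99}. The QMA lower bounds for approximate counting in~\cite{AKKT20,Nir26} also end with a univariate polynomial, obtained by averaging over independent bits. Finally, the route from batch verification to Theorem~\ref{t:specific} is that of Sherstov and Thaler~\cite{ST19} and of~\cite{BJK26}.

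\subsection{Open Questions}
\begin{itemize}
\item Can the factor $\sqrt{m/w}$ be replaced by $\sqrt m$ when $w\le m$? Our univariate polynomial has degree at most $m$, so our argument cannot show this.
\item Is there an equally short proof that starts from the quantum query complexity of $f$? Even the existence of such a lower bound is posed as a question in~\cite{BJK26}.
\end{itemize}

\section{Preliminaries}

As in~\cite{BJK26}, $-1$ stands for true and $1$ for false, and $\log$ has base $2$. For $S\subseteq[n]$ we write $\chi_S(y)=\prod_{j\in S}y_j$. For real functions on $\pmone^n$ we write $\ang{g,h}=\sum_y g(y)h(y)$ and $\norm{g}_1=\sum_y|g(y)|$. Throughout, $T=f^{-1}(-1)$ is the set of true inputs of $f$, and $F=\AND_m\circ f^m$. Thus the set of true inputs of $F$ is $T^m$.

\subsection{Polynomial approximation}

We use the standard dual characterization of approximate degree in the following form.

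\begin{lemma}\label{l:dual}
Let $0<\eta<1$ and $d=\adeg_{1-\eta}(f)\ge1$. There are probability distributions $\nu_0,\nu_1$ on $\pmone^n$ such that $\nu_1(T)-\nu_0(T)>1-\eta$, and $\ang{\nu_0,\chi_S}=\ang{\nu_1,\chi_S}$ whenever $|S|<d$.
\end{lemma}
\begin{proof}
Linear programming duality (see~\cite{She11,BT22}) gives $\psi:\pmone^n\to\R$ with $\norm{\psi}_1=1$, $\ang{f,\psi}>1-\eta$, and $\ang{\psi,\chi_S}=0$ for $|S|<d$. In particular $\psi$ sums to zero, so $\nu_0=2\max\{\psi,0\}$ and $\nu_1=2\max\{-\psi,0\}$ are probability distributions. We have $\nu_0-\nu_1=2\psi$ and $\nu_1(T)-\nu_0(T)=\ang{f,\psi}$.
\end{proof}

We also use Chebyshev's bound on the growth of a polynomial outside an interval.

\begin{lemma}\label{l:cheb}
Let $P$ be a real polynomial of degree at most $k$, with $|P|\le B$ on an interval of length $L>0$. At every point within distance $\rho L$ of the interval, $|P|\le B(1+2\sqrt\rho)^{2k}$.
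\end{lemma}
\begin{proof}
Rescale the interval to $[-1,1]$. The extremal property of Chebyshev polynomials (see~\cite{Riv69}) gives $|P(z)|\le B(|z|+\sqrt{z^2-1})^k$ for real $|z|\ge1$. For $|z|\le1+2\rho$, the base is at most $1+2\rho+2\sqrt{\rho+\rho^2}\le(1+2\sqrt\rho)^2$.
\end{proof}

\subsection{Quantum Merlin-Arthur protocols}

In a \QMAdt{} protocol, each true input has a witness that the verifier accepts with probability at least $2/3$. On a false input, every witness is accepted with probability at most $1/3$. A verifier may ignore qubits, so a protocol with witness length at most $w$ can be taken to have witness length exactly $w$. The next lemma is the polynomial method~\cite{BBC01} for such verifiers.

\begin{lemma}\label{l:operator}
A $q$-query protocol with witness length $w$ defines a $2^w\times2^w$ matrix $A(x)$ whose entries are complex polynomials in $x$ of degree at most $2q$. On every input, $A(x)$ is Hermitian with eigenvalues in $[0,1]$. Its largest eigenvalue is at least $2/3$ on true inputs and at most $1/3$ on false inputs.
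\end{lemma}
\begin{proof}
With measurements deferred, the verifier applies an isometry $V(x)$ to the witness and then measures a fixed projector $\Pi$. The entries of a query matrix are affine in $x$, so those of $V(x)$ have degree at most $q$. Put $A(x)=V(x)^\dagger\Pi V(x)$. A witness $v$ is accepted with probability $v^\dagger A(x)v$.
\end{proof}

\section{Witness/Query Tradeoffs from High Approximate Degree}

We now prove the general tradeoff. The constant hidden in its conclusion is absolute.

\begin{theorem}\label{t:main}
Let $f:\pmone^n\to\pmone$, let $m,w\ge1$ be integers, and let $\eta>0$ satisfy
\[
\eta m\;\le\; w\;\le\;\frac m8\log\frac1{2\eta}.
\]
Every $q$-query \QMAdt{} protocol for $\AND_m\circ f^m$ with witness length at most $w$ has
\[
q=\Omega\Big(\adeg_{1-\eta}(f)\cdot\min\big\{\sqrt{m/w},\,m/w\big\}\Big).
\]
\end{theorem}

\begin{proof}
The hypothesis implies $\eta<1/2$. Let $d=\adeg_{1-\eta}(f)$, and assume $d\ge1$, as otherwise there is nothing to prove.

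\medskip\noindent\textbf{Step 1: Take a trace.}
With $A(x)$ from Lemma~\ref{l:operator}, define
\[
p(x)=\tr\big[(3A(x))^{5w}\big].
\]
This function is real on the cube, so it is given by a real multilinear polynomial of degree at most $10qw$. The $2^w$ eigenvalues of $3A(x)$ lie in $[0,3]$. On false inputs they are all at most $1$, and on true inputs one of them is at least $2$. Since $3^5<2^8$,
\begin{equation}\label{e:p}
0\le p(x)\le2^w\ \text{ if $F(x)$ is false},\qquad 2^{5w}\le p(x)\le2^{9w}\ \text{ if $F(x)$ is true}.
\end{equation}

\medskip\noindent\textbf{Step 2: Average.}
The distributions of Lemma~\ref{l:dual} have $\nu_0(T)<\eta$ and $\nu_1(T)>1-\eta$. For $s\in[\eta,1-\eta]$, let $\mu_s$ be the mixture of $\nu_0$ and $\nu_1$ with $\mu_s(T)=s$. Its mixing weights are affine in $s$. Define
\[
P(s)=\E_{x_1,\dots,x_m\sim\mu_s}[p(x_1,\dots,x_m)],
\]
where the $x_i$ are independent. A monomial $\prod_i\chi_{S_i}(x_i)$ of $p$ has expectation $\prod_i\ang{\mu_s,\chi_{S_i}}$. Each factor is affine in $s$, and it is constant unless $|S_i|\ge d$. Hence $P$ is a polynomial of degree at most $10qw/d$. The input is true with probability $s^m$, so \eqref{e:p} gives
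\begin{equation}\label{e:P}
2^{5w}s^m\;\le\;P(s)\;\le\;2^{9w}s^m+2^w\qquad\text{for all }s\in[\eta,1-\eta].
\end{equation}

\medskip\noindent\textbf{Step 3: Apply Chebyshev's inequality.}
Let $b=2^{-8w/m}$. The upper bound on $w$ says that $\eta\le b/2$. The lower bound on $w$ gives $(1-\eta)^m\ge4^{-\eta m}\ge2^{-2w}$, and in particular $b<1-\eta$. Therefore, by \eqref{e:P},
\[
0\le P(s)\le2^{w+1}\le2^{2w}\ \text{ for }s\in[b/2,b],\qquad\text{whereas}\qquad P(1-\eta)\ge2^{3w}.
\]
The interval $[b/2,b]$ has length $b/2$, and the point $1-\eta$ is within distance $1-b$ of it. Lemma~\ref{l:cheb} with $\rho=2(1-b)/b=2(2^{8w/m}-1)$ gives $2^w\le(1+2\sqrt\rho)^{20qw/d}$. That is,
\[
q\;\ge\;\frac{d}{20\log(1+2\sqrt\rho)}.
\]
If $w\le m$, then $\rho=O(w/m)$ and the logarithm is $O(\sqrt{w/m})$. If $w\ge m$, the logarithm is at most $2+4w/m=O(w/m)$.
\end{proof}

\section{\QMAdt{} Lower Bounds}

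It remains to choose $\eta$ and $f$.

\subsection{The \QMAdt{} Complexity of Batch Verification}

The first corollary is the formal version of Theorem~\ref{t:generic}.

\begin{corollary}\label{c:generic}
Fix an integer $C\ge1$, and let $1\le w\le Cm$ be an integer. Every $q$-query \QMAdt{} protocol for $\AND_m\circ f^m$ with witness length at most $w$ satisfies the following.
\begin{enumerate}
\item $q=\Omega_C\big(\adeg_{1-1/m}(f)\sqrt{m/w}\big)$, provided that $m\ge2^{8C+1}$.
\item $q=\Omega_C\big(\adeg_{1/3}(f)\big)$.
\end{enumerate}
\end{corollary}
\begin{proof}
\textbf{(Part 1)} Apply Theorem~\ref{t:main} with $\eta=1/m$, and note that $m/w\ge\sqrt{m/w}/\sqrt C$.

\textbf{(Part 2)} Apply Theorem~\ref{t:main} with witness length $Cm$ and $\eta=2^{-8C-1}$. This gives $q=\Omega_C(\adeg_{1-\eta}(f))$. By the Weierstrass theorem, some polynomial depending only on $\eta$ is within $1/3$ of the sign function on $[-2,-\eta]\cup[\eta,2]$. Composing with it turns a $(1-\eta)$-approximation of $f$ into a $1/3$-approximation, so $\adeg_{1/3}(f)=O_C(\adeg_{1-\eta}(f))$.
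\end{proof}

Part 1 is \cite[Theorem 4.2]{BJK26}. Part 2 contains both parts of \cite[Theorem 4.4]{BJK26}, because $\adeg_{1-m^{-c}}(f)\le\adeg_{1/3}(f)$ for fixed $c>0$ and large $m$.

For Theorem~\ref{t:dnf} we use the same DNFs as~\cite{BJK26}. Sherstov~\cite{She22} proved that for all constants $\delta>0$ and $a\ge1$, there is an explicit polynomial-size, constant-width DNF $f$ on $n$ variables with $\adeg_{1-n^{-a}}(f)=\Omega(n^{1-\delta})$.

\begin{corollary}\label{c:dnf}
For this $f$, let $n\ge4$, $m\le n^a$, and $1\le w\le\frac1{16}m\log n$. Every $q$-query \QMAdt{} protocol for $\AND_m\circ f^m$ with witness length at most $w$ has
\[
q=\Omega\Big(n^{1-\delta}\min\big\{\sqrt{m/w},\,m/w\big\}\Big)=\Omega\bigg(n^{1-\delta}\sqrt{\frac{m}{w\log n}}\bigg).
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{t:main} with $\eta=n^{-a}$. We have $\eta m\le1$ and $\log\frac1{2\eta}\ge\frac12\log n$.
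\end{proof}

\begin{remark}
Part 1 of Corollary~\ref{c:generic} can be strengthened by citing the theorem of Ben-David, Bouland, Garg, and Kothari~\cite{BBGK18} that $\adeg_{1/3}(\AND_r\circ f^r)=\Omega(\sqrt r\,\adeg_{1/3}(f))$. For $w\le m$, form $w$ groups of $r=\lfloor m/w\rfloor$ copies and fix any remaining copies to true inputs. Part 2, applied to the $w$ groups, gives $q=\Omega(\adeg_{1/3}(f)\sqrt{m/w})$. As a result, the DNF with $a=1$ satisfies Corollary~\ref{c:dnf} for every $m$: use this bound when $w\le m$, and Theorem~\ref{t:main} with $\eta=1/n$ when $w>m$.
\end{remark}

\subsection{\QMAdt{} Lower Bounds for Natural Functions}

The inputs of $\SURJ_n$ and $k\ED_n$ are lists of $N$ elements of $[R]$, written in binary with $n=N\log R$ bits, where $N$ and $R$ are powers of two. For $\SURJ_n$ we have $R=N/2$, and a list is true if every element of $[R]$ occurs. For $k\ED_n$ we have $R=N$, and a list is true if no element occurs $k$ or more times. Their $1/3$-approximate degrees are $\widetilde\Omega(N^\theta)$, with $\theta=3/4$ for surjectivity~\cite{BKT18} and $\theta=3/4-1/(4k)$ for $k$-element distinctness~\cite{MTZ20}. Also, $\adeg_{1/3}(\OR_n)=\Omega(\sqrt n)$~\cite{NS94}.

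\begin{proof}[Proof of Theorem~\ref{t:specific}]
Part 2 of Corollary~\ref{c:generic} gives
\[
\QMA(\AND_m\circ f^m)=\Omega\big(\min\{m,\adeg_{1/3}(f)\}\big).
\]
For the AND-OR tree, take $m=n^{1/3}$ and $f=\OR_{n^{2/3}}$.

For the other two functions, let $m$ be a power of two and cut the list into $m$ equal parts. Fix the leading $\log m$ bits of each entry in part $i$ to the binary expansion of $i-1$. The restricted function is $\AND_m\circ f^m$, where $f$ is the same problem with parameters $N/m$ and $R/m$. Taking $m=\Theta(N^{\theta/(1+\theta)})$ gives the lower bound $\widetilde\Omega(N^{\theta/(1+\theta)})$. The two exponents are $3/7$ and $(3k-1)/(7k-1)$.
\end{proof}

\section{SBQP Lower Bounds}\label{s:sbqp}

The proofs of Theorems~\ref{t:generic}--\ref{t:specific} are now complete. The intermediate results of~\cite{BJK26} also apply to polynomials that are much larger on true inputs than any that a protocol produces. We show that averaging handles these as well.

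There are two changes to the argument. We start the mixture at a distribution supported on true inputs, at the price of using signed weights. We also first fix a set of blocks chosen by a maximality condition, in the style of~\cite{GLM16}.

\begin{theorem}\label{t:sbqp}
Let $0<\eta\le1/4$, $e^{-m/8}\le\eps\le1/4$, and $1\le M\le(2\eta)^{-m/2}$. Suppose that a real polynomial $p$ satisfies $|p|\le\eps$ on the false inputs of $\AND_m\circ f^m$ and $1\le p\le M$ on its true inputs. Then
\[
\deg p\;\ge\;\adeg_{1-\eta}(f)\cdot\Big(\tfrac1{23}\sqrt{m\ln(1/\eps)}-\lceil3\eta m\rceil\Big).
\]
\end{theorem}

\begin{proof}
Assume $d=\adeg_{1-\eta}(f)\ge1$. Take $\nu_0,\nu_1$ from Lemma~\ref{l:dual}, and let $a=\nu_1(T)>1-\eta$. For $t\in[0,1]$ define
\[
\alpha=\nu_1\mathbf 1_T/a,\qquad\beta=\nu_0\mathbf 1_T/a,\qquad\sigma_t=\alpha+t(\nu_0-\nu_1)/a.
\]
Then $\norm\alpha_1=1$ and $\norm\beta_1\le(a-1+\eta)/a\le\eta$, and on $T$ we have $\sigma_t=(1-t)\alpha+t\beta$. Moreover $\norm{\sigma_1}_1\le(2-a)/a\le1+3\eta$, so $\norm{\sigma_t}_1\le1+3\eta t$ by convexity.

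For $S\subseteq[m]$ let
\[
h(S)=\sum_xp(x)\prod_{i\in S}\beta(x_i)\prod_{i\notin S}\alpha(x_i).
\]
Only true inputs contribute, so $\norm\beta_1^{|S|}\le h(S)\le M\eta^{|S|}$. Fix $S$ that maximizes $2^{|S|}h(S)$. Since $1\le h(\emptyset)\le2^{|S|}h(S)\le M(2\eta)^{|S|}$, we have $h(S)>0$ and $|S|\le m/2$. Define
\[
P(t)=\frac1{h(S)}\sum_xp(x)\prod_{i\in S}\beta(x_i)\prod_{i\notin S}\sigma_t(x_i).
\]
Then $P(0)=1$. The quantity $\ang{\sigma_t,\chi_J}$ is affine in $t$, and constant when $|J|<d$. So $\deg P\le(\deg p)/d$, as in Step 2 above.

By the choice of $S$, the true inputs contribute to $P(t)$ the nonnegative amount
\[
\sum_{U\subseteq[m]\setminus S}t^{|U|}(1-t)^{m-|S|-|U|}\,\frac{h(S\cup U)}{h(S)}\;\le\;(1-t/2)^{m-|S|}\;\le\;e^{-tm/4}.
\]
The false inputs contribute at most $\eps\norm\beta_1^{|S|}(1+3\eta t)^m/h(S)\le\eps e^{3\eta mt}$ in absolute value. Hence $Q(t)=(1-t)^{\lceil3\eta m\rceil}P(t)$ satisfies $Q(0)=1$ and $|Q(t)|\le e^{-tm/4}+\eps$ on $[0,1]$.

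Let $t_0=4\ln(1/\eps)/m\le1/2$. On $[t_0,1]$ we have $|Q|\le2\eps\le\sqrt\eps$. Lemma~\ref{l:cheb} with $\rho=2t_0$ gives $1\le\sqrt\eps\,\exp(4\sqrt{2t_0}\,\deg Q)$. Thus $\deg Q\ge\sqrt{m\ln(1/\eps)}/(8\sqrt8)$, and $8\sqrt8<23$.
\end{proof}

In the terminology of~\cite{BJK26}, an \emph{$(M,\eps)$-SBQP approximation} takes values in $[-M-1-\eps,-1+\eps]$ on true inputs and in $[1-\eps,1+\eps]$ on false inputs.

\begin{corollary}\label{c:sbqp}
There is an absolute constant $c\in(0,1/8]$ such that the following holds for all large $m$. Let $0<\eps\le1/4$ and $L=\min\{m,\log(1/\eps)\}$. If $0<\eta\le c\sqrt{L/m}$ and $M+2\le(2\eta)^{-m/2}$, then every $(M,\eps)$-SBQP approximation to $\AND_m\circ f^m$ has degree $\Omega(\adeg_{1-\eta}(f)\sqrt{mL})$.
\end{corollary}
\begin{proof}
Given such an approximation $p$, apply Theorem~\ref{t:sbqp} to $(1-p)/(2-\eps)$, with upper bound $M+2$ and error $\eps'=\max\{\eps,e^{-m/8}\}$. We have $\ln(1/\eps')\ge L/8$ and $\lceil3\eta m\rceil\le3c\sqrt{mL}+1$.
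\end{proof}

Corollary 3.6 of~\cite{BJK26} is the case $\eta=1/m$, together with the case $\eta=m^{-\Theta(1)}$ and $L=\Omega(m)$. It allows $\log M$ up to a small multiple of $\sqrt{mL}\log m$, whereas Corollary~\ref{c:sbqp} allows a small multiple of $m\log m$. Their Corollary 3.7 is the case where $L=m$ and $\eta$ is a small constant, followed by error reduction for $f$.

Their Theorem 3.5 has further parameters $k$ and $\gamma\in[2^{-m},1/3]$. It is nontrivial only when $k$ is below an unspecified absolute constant times $\sqrt{m\log(1/\gamma)}$. Its hypotheses imply $\eps\le\gamma/2$, and that $B=\eta^{k+1}\binom m{k+1}$ satisfies $B<1$ and $M\le1/B$. Since $B\ge(\eta m/(k+1))^{k+1}$, it follows that $\eta m<k+1$ and $M\le\eta^{-k-1}$. If $k+1\le c\sqrt{m\log(1/\gamma)}$, then $\eta\le c\sqrt{L/m}$, and $M+2\le\eta^{-m/4}\le(2\eta)^{-m/2}$ for large $m$. So Corollary~\ref{c:sbqp} also gives that theorem, up to the value of the unspecified constant.

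\end{document}
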